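\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{thm}{Theorem}

\title{The Plancherel theorem for the Nahm transform of translation-invariant instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Nahm transform of instantons invariant under a closed group of translations of $\R^4$ is an involution and a hyper-K\"ahler isometry, whenever the quotient and its dual both have dimension at least two.
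\end{abstract}

\section{Introduction}

This paper establishes the following general Plancherel theorem.

\begin{thm}\label{thm:main}
Let $\Lambda\subset\R^4$ be a closed subgroup such that $X=\R^4/\Lambda$ and the character group $\wh X$ of $\Lambda$ both have dimension at least two. Consider $\Lambda$-invariant instantons with finitely many singular points in $X$ and no flat factor, whose twisted Dirac operators are Fredholm outside a finite subset of $\wh X$. On these the Nahm transform is an involution. Up to a constant factor depending only on $\Lambda$, it is a hyper-K\"ahler isometry for the $L^2$ metrics.
\end{thm}

The precise statement is Theorem \ref{thm:precise}. The hypothesis on $\Lambda$ allows the following six dual pairs.
\begin{center}
\begin{tabular}{l|l}
Hitchin equations on $\R^2$ & Hitchin equations on $\R^2$\\
Hitchin equations on $\R\times S^1$ & periodic monopoles, on $\R^2\times S^1$\\
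Hitchin equations on $T^2$ & doubly periodic instantons, on $\R^2\times T^2$\\
monopole walls, on $\R\times T^2$ & monopole walls, on $\R\times T^2$\\
monopoles on $T^3$ & instantons on $\R\times T^3$\\
instantons on $T^4$ & instantons on $T^4$
\end{tabular}
\end{center}
These are all the cases in which both sides are partial differential equations. In the three remaining pairs one side consists of ADHM or Nahm data. Boundary terms then enter, and the statement needs modification (see Remark \ref{rem:sharp}).

The Fredholm property is what makes the transform a bundle of finite rank. It is the starting point of the existing constructions \cite{BvB,Ch,CK1,CK2,CW,Ja1,Mo,Sz1}, which work with explicit boundary conditions. We make no other assumption on the rank, on the nature of the singularities or on the growth at infinity. The identity of norms (Theorem \ref{thm:parseval}) does not even use the Fredholm property. On the other hand, we do not construct moduli spaces or compute the singularity parameters of the transform.

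The expectation that Nahm transform is a reciprocity goes back to Corrigan and Goddard \cite{CG}; see \cite{Ja2} for a survey. It has been examined one geometry at a time. Inversion theorems, under various boundary conditions, are found in \cite{BvB,CH,CK1,DK,Ja1,Mo,Sz1}. Among the six pairs above, the isometry property was proved by Braam and van Baal \cite{BvB} for $T^4$, by Biquard and Jardim \cite{BJ} for doubly periodic instantons of rank two, and by Szab\'o \cite{Sz2} for the Hitchin equations on $\R^2$ with logarithmic poles and a double pole at infinity. For connections on the line, this last case is the one recorded as known in \cite{Dou}. For ADHM and Nahm data see \cite{Ma,Na}. We know of no earlier proof of the isometry property for periodic monopoles, monopole walls, instantons on $\R\times T^3$, or doubly periodic instantons of higher rank. Two consequences are the expected agreement between the metrics of periodic monopoles and Hitchin metrics \cite{CK1,CK3}, and the fact that the $SL(2,\Z)$ action on monopole walls of Cherkis and Ward \cite{CW} is isometric.

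The proof in \cite{BvB} is a computation with Green's operators which uses the compactness of both tori. The proof in \cite{Sz2} is holomorphic and uses the form of the singularities. We return to Green's operators, but work on the covering space $\R^4$, with traces taken per unit of $\Lambda$ as in \cite{At}. There Kato's inequality bounds the Green's function regardless of the connection. We also add a mass, as in the index computation of \cite{BCL}. The Plancherel identity turns out to hold exactly for every positive mass, by the divergence theorem, and a Liouville theorem lets the mass tend to zero. Several formulas are known in the classical cases: those for the derivative of the transform and for the dual Green's operator, and the recovery of the connection from the Green's function near the diagonal \cite{BvB,CG,DK}. The idea of writing the norm of a deformation as a total derivative appears for ADHM data in \cite{Os}.

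Section \ref{sec:inst} describes invariant instantons and their deformations. Section \ref{sec:green} treats Green's operators on the covering space. In Section \ref{sec:parseval} we prove the identity of norms. In Section \ref{sec:nahm} we define the transform and prove Theorem \ref{thm:main}.

\section{Invariant instantons and their hyper-K\"ahler geometry}\label{sec:inst}

Let $V=\R^4$ with its Euclidean structure. Repeated Greek indices are summed. Let $\sigma_1,\ldots,\sigma_4$ be the unitary $2\times2$ matrices representing the standard basis of the quaternions, and put $\bs_\mu=\sigma_\mu^*$. They act between two copies $S^+,S^-$ of $\C^2$. A $2\times2$ matrix whose entries are sections or operators can be written $q=\sigma_\mu q_\mu$. We put $\bar q=\bs_\mu q_\mu$, and write $\tr_S$ for the trace over $\C^2$. A vector $z\in V$ is identified with $\sigma_\mu z_\mu$, so $z\bar z=|z|^2$. We have
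\begin{equation}\label{eq:fierz}
\tr_S(\bs_\mu\sigma_\nu)=2\delta_{\mu\nu},\qquad
\bs_\mu q\sigma_\mu=\sigma_\mu q\bs_\mu=2\tr_Sq,\qquad
\bs_\mu q\bs_\mu=-2\bar q .
\end{equation}

Let $\Lambda\cong\R^k\times\Z^l$ be a closed subgroup of $V$, and set
$$
\Lambda^*=\{\eta\in V:\eta\cdot\Lambda\subset2\pi\Z\},\qquad X=V/\Lambda,\qquad \wh X=V/\Lambda^* .
$$
Then $\dim X=4-k$, $\dim\wh X=k+l$ and $\Lambda^{**}=\Lambda$. We assume throughout that $\dim X\geq2$ and $\dim\wh X\geq2$. So $X$ is the product of a flat torus, of volume $v$ (with $v=1$ if $l=0$), and a Euclidean space of dimension at most two.

Fix a finite set $Z\subset X$, and let $M\subset V$ be the preimage of $X\setminus Z$. It is connected. The assumption on the dimensions provides the usual logarithmic cut-off functions $\varphi_n\in C_c^\infty(X\setminus Z)$. They take values in $[0,1]$, equal $1$ on any given compact subset of $X\setminus Z$ for large $n$, and satisfy
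\begin{equation}\label{eq:cutoff}
\int_X|d\varphi_n|^2\longrightarrow0 .
\end{equation}
The integral of a non-negative $\Lambda$-invariant function over a unit cube of $V$ is at most a constant times its integral over $X$. Call a vector field on $M$ \emph{summable} if the sum of its $L^2$ norms over the cubes of the unit grid is finite. By (\ref{eq:cutoff}), if a summable field has integrable divergence, then the divergence theorem holds for it with no boundary term from $V\setminus M$ or from infinity.

An \emph{instanton} $A=(E,\nabla)$ is a Hermitian bundle $E$ of finite rank on $M$, with a unitary action of $\Lambda$ lifting the translations and an invariant unitary connection satisfying the anti-self-duality equation
\begin{equation}\label{eq:asd}
\bs_\mu\sigma_\nu[\nabla_\mu,\nabla_\nu]=0 .
\end{equation}
We identify instantons that are isomorphic outside a finite subset of $X$. Invariant sections are regarded as sections over $X$. On them the components of $\nabla$ along $\R^k$ act as Higgs fields, and (\ref{eq:asd}) is the Bogomolny equation for $k=1$ and Hitchin's system for $k=2$.

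We say that $A$ has a \emph{flat factor} if $E$ has a non-zero parallel section over $M$. Since $\Lambda$ acts unitarily on the space of such sections, $A$ then has a direct summand which is the trivial line bundle with trivial connection, acted on by a character of $\Lambda$.

We write $L^2_1(X)$ and $L^2_1(M)$ for the spaces of invariant, respectively arbitrary, sections $s$ such that $s$ and all four $\nabla_\mu s$ are square integrable over $X$, respectively $M$.

\begin{lem}\label{lem:density}
Smooth sections with compact support in $X\setminus Z$, respectively $M$, are dense in $L^2_1(X)$, respectively $L^2_1(M)$. If $s$ is invariant and only $\nabla s\in L^2(X)$ is assumed, then $\nabla s$ is an $L^2$-limit of covariant derivatives of such sections.
\end{lem}

\begin{proof}
The truncation $s\min(1,N/|s|)$ has covariant derivative bounded by $|\nabla s|$, and equals $s$ where $|s|\leq N$. So we may assume $s$ bounded. On $M$ we may also assume that its support is bounded. Now multiply by $\varphi_n$, use (\ref{eq:cutoff}), and mollify.
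\end{proof}

In particular these spaces do not change when $Z$ is enlarged.

An infinitesimal deformation of $A$ is a matrix $a=\sigma_\mu a_\mu$, where the $a_\mu$ are invariant skew-Hermitian endomorphisms of $E$. Thus $a^*=-\bar a$. We put $\langle a,b\rangle=-\int_X\tr(a_\mu b_\mu)$. The linearisation of (\ref{eq:asd}) and the Coulomb condition $\nabla_\mu a_\mu=0$ combine into one equation, and we define the tangent space
\begin{equation}\label{eq:harmonic}
T_A=\{a\in L^2(X):\ \bs_\mu\sigma_\nu\nabla_\mu a_\nu=0\}.
\end{equation}
An $L^2$ deformation $a$ lies in $T_A$ if and only if $aq$ satisfies the Coulomb condition for every quaternion $q$. Right multiplication by the imaginary units gives the complex structures $I,J,K$ of $T_A$, and $\langle\cdot,\cdot\rangle$ is its metric. By Lemma \ref{lem:density} applied to $\End E$, an element of $T_A$ of the form $\nabla u$ is zero, whatever the growth of the invariant section $u$. So an infinitesimal deformation has at most one representative in $T_A$ modulo gauge transformations.

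A family of instantons $\nabla+\alpha_t$ with $\alpha_0=0$ is called \emph{regular} if $t\mapsto\alpha_t$ is $C^1$ with values in the bounded operators $L^2_1(X)\to L^2(X)$. By the Kato and Sobolev inequalities it is enough that it be $C^1$ with values in $L^p(X)+L^\infty(X)$ for some $p>\dim X$. By a \emph{moduli space} we mean a manifold of pairwise non-isomorphic instantons with tangent spaces $T_A$, in which every $a\in T_A$ is the derivative of a regular family. This is what Coulomb slices in weighted Sobolev spaces provide; see for instance \cite{BB}.

The last result of this section is a Liouville theorem. Write $L=-\nabla_\mu\nabla_\mu$.

\begin{prop}\label{prop:liouville}
If $A$ has no flat factor, then every bounded section $s$ of $E$ over $M$ with $Ls=0$ vanishes.
\end{prop}

\begin{proof}
We have $\partial_\mu\partial_\mu|s|^2=2|\nabla s|^2$. The function $f(y)=\sup_{\lambda\in\Lambda}|s(y+\lambda)|^2$ on $X\setminus Z$ is therefore bounded and subharmonic, and it is locally Lipschitz by interior estimates. Hence $\int\varphi_n^2|df|^2\leq4\int f^2|d\varphi_n|^2\to0$, and $f$ is constant.

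Fix $y_0\in M$ and choose $\lambda_n$ with $|s(y_0+\lambda_n)|^2\to f$. A subsequence of the corresponding translates of $s$ converges to a solution $s_\infty$ with $|s_\infty|^2\leq f=|s_\infty(y_0)|^2$. By the maximum principle $|s_\infty|$ is constant, so $\nabla s_\infty=0$. Thus $s_\infty=0$ and $f=0$.
\end{proof}

\section{Green's operators on the covering space}\label{sec:green}

From now on $A$ has no flat factor. The operators of this section act on all sections over $M$, invariant or not. Let
$$
D=\sigma_\mu\nabla_\mu:L^2_1(M,S^+\otimes E)\to L^2(M,S^-\otimes E),\qquad \bar D=\bs_\mu\nabla_\mu .
$$
By (\ref{eq:asd}) and Lemma \ref{lem:density}, $D$ is closed, $D^*$ is $-\bar D$ on its maximal domain, and $D^*D$ is the Friedrichs extension of the scalar operator $L$. Let $\cH=\ker D^*$ and let $P$ be the orthogonal projection onto $\cH$. Elements of $\cH$ are smooth, and their derivatives on compact subsets of $M$ are bounded in terms of their $L^2$ norms. For $0<m\leq1$ put
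$$
G_m=(L+m)^{-1},\qquad P_m=m(DD^*+m)^{-1}=1+DG_m\bar D .
$$
Then $0\leq P_m\leq1$, and $P_m^{1/2}\to P$ strongly as $m\to0$.

We denote an operator and its kernel by the same letter. Given $x\in M$, we write
$$
z=y-x,\qquad g=G_m(x,y),\qquad g^*=G_m(y,x),\qquad h=\bs_\rho\nabla^x_\rho G_m(y,x),
$$
and regard these as functions of $y$. Unmarked derivatives are taken in $y$.

We use two standard facts. First, by Kato's inequality \cite{HSU}, the operator norm of $g$ is at most the Green's function of $-\partial_\mu\partial_\mu+m$ on $\R^4$. So
\begin{equation}\label{eq:kato}
|g|\leq C|z|^{-2}e^{-c|z|},\qquad c=c(m)>0 .
\end{equation}
Second, in the radial gauge centred at $x$, the Hadamard parametrix gives
\begin{equation}\label{eq:hadamard}
g=\frac1{4\pi^2|z|^2}+O(\log|z|),\qquad h=\frac{\bar z}{2\pi^2|z|^4}+O(|z|^{-2})
\end{equation}
as $z\to0$. The first expansion also holds for any fundamental solution of $L$.

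\begin{lem}\label{lem:kernels}
\begin{enumerate}
\item The kernel of $\tr_S(G_mP_mG_m)$ is $\frac14|z|^2g$.
\item For $y\neq x$,
$$
(G_mP_m)(x,y)=-g-\tfrac12z\bs_\nu\nabla_\nu g,\qquad (G_mP_m)(y,x)=-g^*+\tfrac12zh,
$$
and $P_m(y,x)=-\sigma_\nu\nabla_\nu h$.
\item The kernel of $P_m$ is a locally integrable function, which is $O(|z|^{-2})$ near the diagonal.
\item Let $x$ stay in a compact subset of $M$, and let $|z|\geq\delta>0$. Then $g$, $h$ and the $L^2$ norms of $\nabla g$, $\nabla h$ over unit cubes are $O(e^{-c|z|})$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G=G_m$. Conjugation by $e^{i\eta\cdot y}$ preserves $L^2_1$ and adds a constant to $\nabla$. Differentiating in $\eta$ gives the commutators with the coordinate functions:
$$
[y_\mu,G]=-2G\nabla_\mu G,\qquad [y_\mu,[y_\mu,G]]=8G(1+\nabla_\mu G\nabla_\mu)G .
$$
Their kernels are $-z_\mu g$ and $|z|^2g$. Since $\tr_SP_m=2(1+\nabla_\mu G\nabla_\mu)$, we get (1).

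Composition on the right with $\nabla_\nu$ acts on a kernel as minus the covariant derivative in its second variable. Hence $GP_m=G+\sigma_\rho(G\nabla_\rho G)\bar D$ has kernel
$$
g-\tfrac12\sigma_\rho\bs_\nu\nabla_\nu(z_\rho g)=-g-\tfrac12z\bs_\nu\nabla_\nu g .
$$
Exchanging $x$ and $y$ gives the second formula of (2). The third follows from $P_m=1+DG\bar D$.

The kernel of $P_m/m$ is a fundamental solution of the Laplace type operator $DD^*+m$, which gives (3).

In (4), the bound on $h$ follows from (\ref{eq:kato}) and the interior estimate in the variable $x$. Away from $x$, both $g^*$ and $h$ solve $(L+m)s=0$. Such a solution satisfies $\int|\nabla(\beta s)|^2\leq\int|d\beta|^2|s|^2$ for real $\beta\in C_c^\infty(M\setminus\{x\})$. Take for $\beta$ the product of $\varphi_n$ and a bump function, and let $n\to\infty$.
\end{proof}

For $e\in L^2(M,S^-\otimes E)$ we have $\|D^*P_m^{1/2}e\|\leq\|e\|$. So $P_m^{1/2}e$ is bounded in $L^2_{1,\mathrm{loc}}\subset L^4_{\mathrm{loc}}$, uniformly in $m$, and $G_mP_m^{1/2}e$ is locally H\"older continuous. Define
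$$
R_m(x):S^-\otimes E_x\to L^2(M,S^-\otimes E),\qquad R_m(x)^*e=(G_mP_m^{1/2}e)(x).
$$
Then $R_m(x)^*R_m(y)$ is the kernel of $G_mP_mG_m$. By Lemma \ref{lem:kernels} and (\ref{eq:hadamard}),
\begin{equation}\label{eq:RR}
\tr_SR_m(x)^*R_m(y)=\tfrac14|z|^2g,\qquad \tr_SR_m(x)^*R_m(x)=\frac1{16\pi^2}\,\mathrm{Id}_{E_x}.
\end{equation}
In particular $\|R_m(x)\|$ is bounded independently of $x$ and $m$.

\begin{prop}\label{prop:limit}
As $m\to0$, $R_m(x)$ converges in norm, locally uniformly in $x$, to a map $R(x)$ with values in $\cH$. For $\psi\in\cH$, the section $G\psi$ defined by $(G\psi)(x)=R(x)^*\psi$ satisfies $LG\psi=\psi$ and $|G\psi|\leq C\|\psi\|$. The map $R$ is smooth, and in the radial gauge centred at $x$
\begin{equation}\label{eq:complete}
16\pi^2\tr_SR(x)^*R(y)=1+o(|z|).
\end{equation}
\end{prop}

\begin{proof}
Let $m_n,m_n'\to0$ and let $e_n$ be unit vectors. The sections $s_n=(R_{m_n}-R_{m_n'})^*e_n$ are uniformly bounded, and
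$$
Ls_n=(P_{m_n}^{1/2}-P_{m_n'}^{1/2})e_n+O(m_n+m_n').
$$
The right-hand side is bounded in $L^4_{\mathrm{loc}}$ and tends to zero weakly. So $(s_n)$ is precompact for locally uniform convergence, and every limit is a bounded solution of $Ls=0$. By Proposition \ref{prop:liouville}, $s_n\to0$. This proves the convergence of $R_m$.

For fixed $e$ the limit $R^*e$ is a bounded solution of $Ls=Pe$. It vanishes if $e\perp\cH$, so $R(x)$ takes values in $\cH$. Interior estimates for $LG\psi=\psi$ show that $R$ is smooth.

Finally, by (\ref{eq:RR}), $G_m(x,y)$ converges in $L^1_{\mathrm{loc}}$ to $4|z|^{-2}\tr_SR(x)^*R(y)$. This kernel is thus a fundamental solution of $L$, and (\ref{eq:complete}) follows from (\ref{eq:hadamard}).
\end{proof}

\section{The identity of norms}\label{sec:parseval}

Let $\cS$ be the Hilbert space of $\Lambda$-invariant kernels $U(x,y)$ acting on $S^-\otimes E$ for which
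$$
\|U\|^2=\int_X\int_V|U(x,y)|^2\,dy\,dx<\infty .
$$
By invariance, the roles of $x$ and $y$ in such integrals may be exchanged, so $U\mapsto U^*$ is isometric. For $U,U'\in\cS$ put
$$
\tau(UU')=\int_X\int_V\tr\big(U(x,y)U'(y,x)\big)\,dy\,dx .
$$
Bounded $\Lambda$-invariant operators act on $\cS$ from both sides and may be moved cyclically under $\tau$. If a bounded sequence of them converges strongly, so does its left action on $\cS$.

Let $a\in L^2(X)$ be any infinitesimal deformation. By (\ref{eq:fierz}) and (\ref{eq:RR}), the kernels $a(x)\bs_\mu R_m(x)^*$ lie in $\cS$, and the sum of their squared norms is $\|a\|^2/4\pi^2$. Define
$$
Y^m_\mu(a)=P_m^{1/2}a\bs_\mu R_m^*,\qquad B^m_\mu(a)=Y^m_\mu(a)+Y^m_\mu(a)^* .
$$
By Proposition \ref{prop:limit} and dominated convergence, these converge in $\cS$, as $m\to0$, to
\begin{equation}\label{eq:B}
Y_\mu(a)=Pa\bs_\mu R^*,\qquad B_\mu(a)=Y_\mu(a)+Y_\mu(a)^* .
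\end{equation}
All these maps are bounded from $L^2(X)$ to $\cS$. We shall see in Section \ref{sec:nahm} that $-iB$ is the derivative of the Nahm transform.

\begin{thm}\label{thm:parseval}
Let $A$ be any instanton without flat factor. For all $a\in T_A$ and all infinitesimal deformations $b\in L^2(X)$,
$$
\tau\big(B_\mu(b)B_\mu(a)\big)=\frac1{4\pi^2}\langle a,b\rangle .
$$
\end{thm}

\begin{proof}
It suffices to prove this identity with $B^m$ in place of $B$, for every $m>0$. By continuity we may take $b$ smooth with compact support in $X\setminus Z$. We have
$$
\tau\big(B^m_\mu(b)B^m_\mu(a)\big)=2\re\tau\big(Y^m_\mu(b)Y^m_\mu(a)\big)+2\re\tau\big(Y^m_\mu(b)Y^m_\mu(a)^*\big).
$$
The first trace is that of the product of $b\bs_\mu G_mP_m$ and $a\bs_\mu G_mP_m$, both in $\cS$. The second is that of the product of $P_mb\bs_\mu R_m^*$ and $(a\bs_\mu R_m^*)^*$. In it we write $P_m$ as an integral operator and use $\bs_\mu R_m(x)^*R_m(y)\sigma_\mu=\frac12|z|^2g$. The resulting integral converges absolutely by Lemma \ref{lem:kernels}(3) and (4). Therefore
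\begin{equation}\label{eq:double}
\tau\big(B^m_\mu(b)B^m_\mu(a)\big)=2\re\int_X\tr\Big(b(x)\int_V\cJ\,dy\Big)dx,
\end{equation}
where $a$ is evaluated at $y$ in
$$
\cJ=\bs_\mu(G_mP_m)(x,y)\,a\,\bs_\mu(G_mP_m)(y,x)-\tfrac12|z|^2g\,\bar a\,P_m(y,x).
$$
Write $\cJ=\bs_\kappa\cJ_\kappa$ with $\cJ_\kappa\in\End E_x$. Since the $b_\kappa$ are skew-Hermitian, only the skew-Hermitian parts of the $\cJ_\kappa$ contribute to (\ref{eq:double}). We write $\equiv$ for equality of these parts.

\begin{lem}\label{lem:divergence}
For $y\neq x$ we have $\cJ\equiv\partial_\nu F_\nu$, where
$$
F_\nu=\tfrac12|z|^2g\,\bar a\,\sigma_\nu h-\tfrac12\bs_\lambda\sigma_\nu\bar z\;g\,a_\lambda\,g^* .
$$
\end{lem}

\begin{proof}[Proof of the Lemma]
By Lemma \ref{lem:kernels}(2) and the last identity of (\ref{eq:fierz}),
$$
\cJ=\big(\bs_\lambda\sigma_\nu\bar z\,(\nabla_\nu g)a_\lambda+2g\bar a\big)\big(\tfrac12zh-g^*\big)+\tfrac12|z|^2g\bar a\sigma_\nu\nabla_\nu h .
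$$
The conjugate of equation (\ref{eq:harmonic}) reads $\bs_\lambda\sigma_\nu\nabla_\nu a_\lambda=0$. So the three terms containing $h$ combine as
$$
\tfrac12|z|^2(\nabla_\nu g)\bar a\sigma_\nu h+g\bar azh+\tfrac12|z|^2g\bar a\sigma_\nu\nabla_\nu h
=\tfrac12\partial_\nu\big(|z|^2g\bar a\sigma_\nu h\big).
$$
The other two terms are $-\bs_\lambda\sigma_\nu\bar z\,(\nabla_\nu g)a_\lambda g^*-2g\bar ag^*$. The skew-Hermitian part of $(\nabla_\nu g)a_\lambda g^*$ is $\frac12\big((\nabla_\nu g)a_\lambda g^*+ga_\lambda\nabla_\nu g^*\big)$, and $\bs_\lambda\sigma_\nu\bar z$ is a real quaternion. Using the equation for $a$ again, the sum of these two terms is
$$
\equiv-\tfrac12\bs_\lambda\sigma_\nu\bar z\,\partial_\nu(ga_\lambda g^*)-2g\bar ag^*
=-\tfrac12\partial_\nu\big(\bs_\lambda\sigma_\nu\bar z\,ga_\lambda g^*\big),
$$
because $\sigma_\nu\partial_\nu\bar z=4$.
\end{proof}

Outside a small ball about $x$ we have $|F|\leq C|a|e^{-c|z|}$, after decreasing $c$. So $F$ is summable there, and its divergence is integrable by Lemma \ref{lem:kernels}(4). The only boundary term is thus the one at $x$. On the sphere $|z|=\varepsilon$, (\ref{eq:hadamard}) gives
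$$
z_\nu F_\nu=\Big(\frac1{16\pi^4}-\frac1{32\pi^4}\Big)\frac{\bar a(x)}{\varepsilon^2}+o(\varepsilon^{-2}).
$$
This sphere has volume $2\pi^2\varepsilon^3$, so for almost every $x$
$$
\int_V\cJ\,dy\equiv-\lim_{\varepsilon\to0}\int_{|z|=\varepsilon}\frac{z_\nu F_\nu}{\varepsilon}=-\frac{\bar a(x)}{16\pi^2}.
$$
Since $\tr_S(b\bar a)=2b_\kappa a_\kappa$, the right-hand side of (\ref{eq:double}) is $\langle a,b\rangle/4\pi^2$.
\end{proof}

\begin{rem}\label{rem:sharp}
The hypothesis on $\dim\wh X$ cannot simply be dropped. For $\Lambda=0$ and an $SU(2)$ instanton of charge one, $\cH$ is a line. So $B(a)$ consists of four real numbers, whereas $T_A$ has dimension at least eight. What fails is Proposition \ref{prop:liouville}; the bounded harmonic sections account for the remaining ADHM variables.
\end{rem}

\section{Nahm transform of invariant instantons}\label{sec:nahm}

For $\xi\in V$ consider the twisted Dirac operator on invariant sections,
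$$
D_\xi=\sigma_\mu(\nabla_\mu+i\xi_\mu):L^2_1(X,S^+\otimes E)\to L^2(X,S^-\otimes E).
$$
For $\eta\in\Lambda^*$, multiplication by $e^{-i\eta\cdot y}$ intertwines $D_\xi$ and $D_{\xi+\eta}$. We call $A$ \emph{admissible} if it has no flat factor and $D_\xi$ is Fredholm for all $\xi$ outside the preimage of a finite set $\wh Z\subset\wh X$.

Assume this. Since $\|D_\xi s\|=\|(\nabla+i\xi)s\|$, the operator $D_\xi$ is injective. So the scalar operator $G_\xi=(D_\xi^*D_\xi)^{-1}$ and the finite rank projection $P_\xi=1-D_\xi G_\xi D_\xi^*$ depend smoothly on $\xi$. The \emph{Nahm transform} $\wh A$ is the $\Lambda^*$-equivariant bundle with connection
$$
\wh E_\xi=\ker D_\xi^*,\qquad \wh\nabla_\mu=P_\xi\frac{\partial}{\partial\xi_\mu}.
$$

If the Dirac operator depends on two parameters, with derivatives $\alpha$ and $\beta$, then the corresponding curvature component of the projected connection is
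\begin{equation}\label{eq:curvature}
P_\xi[\partial_1P_\xi,\partial_2P_\xi]P_\xi=P_\xi(\alpha G_\xi\beta^*-\beta G_\xi\alpha^*)P_\xi .
\end{equation}
Take $\alpha=i\sigma_\mu$ and $\beta=i\sigma_\nu$. The $2$-forms $\sigma_\mu\bs_\nu-\sigma_\nu\bs_\mu$ and $\bs_\mu\sigma_\nu-\bs_\nu\sigma_\mu$ have opposite dualities, so $\wh A$ satisfies (\ref{eq:asd}). Next take a regular family with derivative $a$, and identify the transformed bundles by parallel transport in $t$. By (\ref{eq:curvature}) with $\alpha=a$ and $\beta=i\sigma_\mu$, the derivative of $\wh\nabla_\mu$ is
\begin{equation}\label{eq:ahat}
\wh a_\mu(\xi)=-iP_\xi\big(aG_\xi\bs_\mu+\sigma_\mu G_\xi a^*\big)P_\xi .
\end{equation}

To relate this to the covering space we use the Fourier decomposition under $\Lambda$,
$$
s(y)=\kappa\int_{\wh X}e^{i\xi\cdot y}s_\xi(y)\,d\xi,\qquad \kappa=\frac{v}{(2\pi)^{k+l}},
$$
where $s_\xi\in L^2(X)$ and $s_{\xi+\eta}=e^{-i\eta\cdot y}s_\xi$ for $\eta\in\Lambda^*$. It is unitary for the measure $\kappa\,d\xi$. It turns $D$ into the family $D_\xi$, and multiplication by $y_\mu$ into $i\partial/\partial\xi_\mu$. Hence
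\begin{equation}\label{eq:dictionary}
\cH=L^2(\wh X,\wh E),\qquad Py_\mu P=i\wh\nabla_\mu .
\end{equation}
An element $U\in\cS$ becomes a family of Hilbert--Schmidt operators $U_\xi$, with $\|U\|^2=\kappa\int\|U_\xi\|^2d\xi$.

Let $\cD\subset\cH$ be the space of smooth sections of $\wh E$ with compact support in $\wh X\setminus\wh Z$. For $\psi\in\cD$ the sections $G_m\psi$ converge in $L^2$, so the section $G\psi$ of Proposition \ref{prop:limit} has components $G_\xi\psi_\xi$. These are smooth in $\xi$, so all polynomial multiples of $G\psi$ lie in $L^2_1(M)$. Comparing (\ref{eq:B}) with (\ref{eq:ahat}), we see that $\wh a_\mu=-iB_\mu(a)$. We take this as the definition of $\wh a$ for every $a\in L^2(X)$. Then $a\mapsto\wh a$ is bounded from $L^2(X)$ to $L^2(\wh X)$.

We can now state Theorem \ref{thm:main} precisely.

\begin{thm}\label{thm:precise}
Let $A$ be an admissible instanton.
\begin{enumerate}
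\item The transform $\wh A$ is admissible, and its transform is isomorphic to $A$.
\item The derivative $a\mapsto\wh a$ is a bijection $T_A\to T_{\wh A}$. It commutes with $I,J,K$ and satisfies
$$
\|\wh a\|^2=c_\Lambda\|a\|^2,\qquad c_\Lambda=\frac{(2\pi)^{k+l-2}}{v}.
$$
Its inverse is the derivative of the transform at $\wh A$.
\end{enumerate}
\end{thm}

\begin{proof}
The identity of norms is Theorem \ref{thm:parseval}, since $c_\Lambda=(4\pi^2\kappa)^{-1}$. We shall show in turn that $\wh a\in T_{\wh A}$, that (1) holds, and that $a\mapsto\wh a$ is onto. All three rest on the next lemma.

Fix $x\in V$ and put $z=y-x$ as before. By (\ref{eq:dictionary}), the dual connection twisted by $x$ is $\wh\nabla_\mu+ix_\mu=-iPz_\mu P$. Its Laplacian is $\wh L_x=Pz_\mu Pz_\mu P$.

\begin{lem}\label{lem:formulas}
Let $\psi\in\cD$, $\chi=G\psi$ and $\psi_\mu=P(z_\mu\psi)\in\cD$. Then
\begin{align}
\psi_\mu&=z_\mu\psi+D\bs_\mu\chi,\label{eq:f1}\\
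\bs_\mu G\psi_\mu&=\bar z\chi,\label{eq:f2}\\
\wh L_x\psi&=|z|^2\psi+2D(\bar z\chi)-4\chi .\label{eq:f3}
\end{align}
Moreover $\chi$ is bounded and decays faster than any power of $|z|$.
\end{lem}

\begin{proof}[Proof of the Lemma]
We have $D^*(z_\mu\psi)=-\bs_\mu\psi$ and $D^*D\bs_\mu\chi=\bs_\mu\psi$. So the right-hand side of (\ref{eq:f1}) lies in $\cH$, and it differs from $z_\mu\psi$ by an element of the range of $D$. This proves (\ref{eq:f1}).

By (\ref{eq:f1}) and (\ref{eq:fierz}), $\bs_\mu\psi_\mu=\bar z\psi-2\bar D\chi=L(\bar z\chi)$. As $L$ is injective on $L^2_1(M)$, we get (\ref{eq:f2}).

Applying (\ref{eq:f1}) to $\psi_\mu$ gives $\wh L_x\psi=z_\mu\psi_\mu+D(\bar z\chi)$, while $z_\mu\psi_\mu=|z|^2\psi+D(\bar z\chi)-4\chi$. This proves (\ref{eq:f3}).

Finally, $G\psi$ is bounded for every $\psi\in\cD$ by Proposition \ref{prop:limit}. The decay follows by iterating (\ref{eq:f2}).
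\end{proof}

\begin{prop}\label{prop:harmonic}
For every quaternion $q$ we have $\wh{aq}=\wh aq$. If $a\in T_A$ then $\wh a\in T_{\wh A}$.
\end{prop}

\begin{proof}[Proof of the Proposition]
Write $\sigma_\nu q=\sigma_\mu Q_{\mu\nu}$ with $Q$ a real matrix. Then $q\bs_\mu=Q_{\mu\nu}\bs_\nu$, so $B_\mu(aq)=Q_{\mu\nu}B_\nu(a)$. This is the first claim.

For the second it now suffices to check the Coulomb condition for $\wh a$ in the weak sense. Let $\psi,\psi'\in\cD$, with the notation of Lemma \ref{lem:formulas}. By the decay of $\chi$ we have $a\bs_\mu\chi\in L^2(M)$, and
$$
\langle\psi',B_\mu(a)\psi\rangle=\langle\psi',a\bs_\mu\chi\rangle+\langle a\bs_\mu\chi',\psi\rangle .
$$
Use (\ref{eq:f1}) and (\ref{eq:f2}) in the following expression. The terms containing $\bar z$ cancel, and (\ref{eq:fierz}) gives
\begin{align*}
\langle\psi'_\mu,B_\mu(a)\psi\rangle-\langle\psi',B_\mu(a)\psi_\mu\rangle
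&=\langle D\bs_\mu\chi',a\bs_\mu\chi\rangle-\langle a\bs_\mu\chi',D\bs_\mu\chi\rangle\\
&=4\langle\nabla_\nu\chi',a_\nu\chi\rangle+4\langle\chi',a_\nu\nabla_\nu\chi\rangle .
\end{align*}
Since $\nabla_\nu a_\nu=0$, the last line is the integral of the divergence of the summable field $4(\chi',a_\nu\chi)$, where the brackets denote the pointwise product. So it vanishes. By (\ref{eq:dictionary}) this says that $\wh\nabla_\mu\wh a_\mu=0$.
\end{proof}

We turn to the Dirac operator $\wh D_x$ of $\wh A$, for $x\in M$. Identify the two spin spaces of the dual side with spaces of row vectors, using the standard symplectic form of $\C^2$. Then $\sigma_\mu$ acts as right multiplication by $\bs_\mu$, and $\bs_\mu$ as right multiplication by $\sigma_\mu$. An element $\Psi$ of $S^-\otimes\cH$ becomes a $2\times2$ matrix of sections of $E$ whose columns lie in $\cH$, and
$$
\wh D_x^*\Psi=iP(\Psi z).
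$$
Define $u_x:E_x\to S^-\otimes\cH$ and a positive operator $\Theta_x$ on $\cH$ by
$$
u_x^*\Psi=4\pi(\tr_SG\Psi)(x),\qquad \langle\psi',\Theta_x\psi\rangle=\int_V\frac{(\psi',\psi)}{|z|^2}\,dy .
$$
The operator $\Theta_x$ is bounded, because elements of $\cH$ are bounded near $x$ in terms of their norms. By (\ref{eq:complete}), in the radial gauge,
\begin{equation}\label{eq:uu}
u_x^*u_y=16\pi^2\tr_SR(x)^*R(y)=1+o(|z|).
\end{equation}

\begin{prop}\label{prop:inversion}
For $x\in M$, the Friedrichs extension of $\wh L_x$ is invertible with inverse $\Theta_x$. The orthogonal projection onto $\ker\wh D_x^*$ is $u_xu_x^*$.
\end{prop}

\begin{proof}[Proof of the Proposition]
We first note the following. If $s$ is smooth and bounded near $x$ and lies in $L^2_1(M)$, then $D(s\bar z/|z|^2)$ and $D(\bar zs/|z|^2)$ have zero pairing with $\cH$. Indeed, cutting off in a ball of radius $\varepsilon$ about $x$ gives an element of the range of $D$, with an error $O(\varepsilon^2)$ in the pairing.

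Dividing (\ref{eq:f3}) by $|z|^2$ gives $|z|^{-2}\wh L_x\psi=\psi+2D(\bar z\chi/|z|^2)$. Hence
\begin{equation}\label{eq:ThetaL}
\Theta_x\wh L_x\psi=\psi\qquad(\psi\in\cD).
\end{equation}

Next let $\Psi\in S^-\otimes\cD$ and $w=\tr_SG\Psi$, so that $Lw=\tr_S\Psi$. By (\ref{eq:f1}) and (\ref{eq:fierz}), $P(\Psi z)=\Psi z+2Dw$, where $Dw=\sigma_\nu\nabla_\nu w$. We have $|Dw|^2=2|\nabla w|^2$ and
$$
(Dw)\frac{\bar z}{|z|^2}=D\Big(\frac{w\bar z}{|z|^2}\Big)-\frac{2w}{|z|^2}.
$$
Expanding the square therefore gives
\begin{align*}
\int_V\frac{|\Psi z+2Dw|^2}{|z|^2}
&=\|\Psi\|^2+8\int_V\frac{|\nabla w|^2-\re(Lw,w)}{|z|^2}\\
&=\|\Psi\|^2+4\int_V\frac{\partial_\mu\partial_\mu|w|^2}{|z|^2}
=\|\Psi\|^2-16\pi^2|w(x)|^2 .
\end{align*}
The last step is Green's formula. The vector field involved is summable away from $x$, since $w$ is bounded and rapidly decreasing and $\nabla w\in L^2$. Thus
\begin{equation}\label{eq:energy}
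\langle\wh D_x^*\Psi,\Theta_x\wh D_x^*\Psi\rangle=\|\Psi\|^2-|u_x^*\Psi|^2 .
\end{equation}

Let $\theta\in\cH$ and $e\in S^+$. By (\ref{eq:energy}) and the Cauchy--Schwarz inequality for $\Theta_x$,
$$
|\langle e\otimes\Theta_x\theta,\wh D_x^*\Psi\rangle|\leq C|e|\,\|\theta\|\,\|\Psi\|\qquad(\Psi\in S^-\otimes\cD).
$$
So $\wh D_x(e\otimes\Theta_x\theta)$, taken in the weak sense, is square integrable for every $e$. The $\sigma_\mu$ are linearly independent, so all four covariant derivatives of $\Theta_x\theta$ are square integrable. By Lemma \ref{lem:density} on $\wh X$, the section $\Theta_x\theta$ lies in the form domain of the Friedrichs extension. By (\ref{eq:ThetaL}) it solves $\wh L_x\Theta_x\theta=\theta$. The Friedrichs extension is thus self-adjoint and onto, and its inverse is $\Theta_x$.

Consequently $\wh D_x$ has closed range, and the left-hand side of (\ref{eq:energy}) is the squared norm of the projection of $\Psi$ onto that range. As $S^-\otimes\cD$ is dense, the complementary projection is $u_xu_x^*$.
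\end{proof}

By Proposition \ref{prop:inversion} and (\ref{eq:uu}), $\wh D_x$ is Fredholm for every $x\in M$, and $u_x$ is an isometry of $E_x$ onto $\ker\wh D_x^*$. The map $u$ is smooth. It is $\Lambda$-equivariant, because multiplication by $e^{-i\lambda\cdot\xi}$ on $L^2(\wh X,\wh E)$ is translation by $\lambda$ on $\cH$. By (\ref{eq:uu}) we have $u_x^*\nabla_\mu u_x=0$, so $u$ carries $\nabla$ to the projected connection.

To complete (1) we exclude flat factors in $\wh A$. On a flat line summand, $\wh D_x$ is a constant coefficient operator, with its usual domain by Lemma \ref{lem:density}. It is invertible for all $x$ outside one $\Lambda$-orbit. If $\psi\in\cD$ is a section of this summand, it follows that $u_x^*(e\otimes\psi)=0$ for all $e\in S^-$ and almost all $x$. Then $G\psi=0$, and so $\psi=0$. Hence there is no such summand, and (1) is proved.

All that precedes now applies to $\wh A$. Through $u$ we obtain a bounded map $b\mapsto\wh b$ from $L^2$ deformations of $\wh A$ to $L^2$ deformations of $A$. It restricts to an injection $T_{\wh A}\to T_A$.

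\begin{lem}\label{lem:adjoint}
For all $a\in L^2(X)$ and $b\in L^2(\wh X)$ we have $\langle\wh a,b\rangle=c_\Lambda\langle a,\wh b\rangle$.
\end{lem}

\begin{proof}[Proof of the Lemma]
Let $p(x):S^-\otimes E_x\to\cH$ be the adjoint of evaluation at $x$. Evaluating (\ref{eq:f1}) and (\ref{eq:f3}) at $y=x$ gives, for $\psi\in\cD$,
$$
\psi_\mu(x)=(D\bs_\mu\chi)(x),\qquad (\wh L_x\psi)(x)=4\chi(x).
$$
The first expression is $O(\|\psi\|)$, by Proposition \ref{prop:limit} and interior estimates. So $p(x)$ takes values in $L^2_1(\wh X,\wh E)$. The second then shows that $\wh L_xp(x)=4R(x)$, that is, $\Theta_xR(x)=\frac14p(x)$.

By continuity we may take $a$ and $b$ smooth with compact support away from $Z$ and $\wh Z$. Formula (\ref{eq:ahat}) on the dual side reads $\wh b_\nu=-i(\wh Y_\nu+\wh Y_\nu^*)$, where
$$
\wh Y_\nu(x)e=u_x^*\big(b_\mu\Theta_x(u_xe)\sigma_\nu\bs_\mu\big)\qquad(e\in E_x).
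$$
The matrix $u_xe$ is $4\pi R(x)(1\otimes e)$. Therefore
$$
\wh Y_\nu(x)=4\pi^2\tr_S\big(\sigma_\nu\bs_\mu R(x)^*b_\mu p(x)\big).
$$
On the other hand, the kernel of the operator $b_\mu$ on $\cH$, as a function of its first variable, is $b_\mu p(x)$. So by (\ref{eq:B}),
\begin{align*}
\kappa\langle\wh a,b\rangle=2\re\tau\big(Y_\mu(a)\,ib_\mu\big)
&=2\re\int_X\tr\big(a(x)\bs_\mu R(x)^*\,ib_\mu\,p(x)\big)dx\\
&=\frac1{4\pi^2}\int_X\tr\big(ia_\nu(\wh Y_\nu+\wh Y_\nu^*)\big)=\frac1{4\pi^2}\langle a,\wh b\rangle .\qedhere
\end{align*}
\end{proof}

Let $a\in T_A$ and $b=\wh a$. For every $a'\in L^2(X)$, Theorem \ref{thm:parseval} and Lemma \ref{lem:adjoint} give
$$
c_\Lambda\langle a',a\rangle=\langle\wh{a'},b\rangle=c_\Lambda\langle a',\wh b\rangle .
$$
Hence $\wh b=a$. The injection $T_{\wh A}\to T_A$ is thus a left inverse of $a\mapsto\wh a$, and so the two maps are mutually inverse bijections.
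\end{proof}

\begin{cor}
Let $\M$ be a moduli space of admissible instantons. The transforms of its points are pairwise non-isomorphic, and the tangent spaces of the transformed family are the full spaces $T_{\wh A}$. The $L^2$ hyper-K\"ahler structure of this family is that of $\M$, with the metric multiplied by $c_\Lambda$. In particular, whenever the transform is a diffeomorphism between two moduli spaces, it is a hyper-K\"ahler isometry up to this factor.
\end{cor}

\begin{proof}
This follows from Theorem \ref{thm:precise}, formula (\ref{eq:ahat}), and the uniqueness of representatives in $T_{\wh A}$.
\end{proof}

For the Hitchin equations on the plane we have $c_\Lambda=1$, in agreement with \cite{Sz2}. For monopole walls, normalise the torus to have area $2\pi$. Then the dual torus is isometric to it, and again $c_\Lambda=1$. The second generator of the $SL(2,\Z)$ action of \cite{CW} is the tensor product with a fixed abelian monopole wall, which changes neither $\End E$ nor $T_A$. So every word in the two generators acts isometrically, as long as the transforms occurring in it are applied to admissible walls.

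\end{document}
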